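\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bfe}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\lcm}{lcm}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Solutions of $\phi(n)=\phi(n+k)$ without a computer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ford proved that $\phi(n)=\phi(n+k)$ has infinitely many solutions
whenever $k$ is a multiple of $442720643463713815200$, and whenever $k$
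is a multiple of a certain even number $\ell\le 3570$. His proof depends
on the Polymath sieve and its large computer optimization in $50$
variables. We give a short proof of the same theorem whose only deep
input is the Bombieri--Vinogradov theorem. Averaging over the size of the
sieve support replaces the optimization by a few elementary integrals in
one variable, and every step can be checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

We give a simpler proof of Ford's theorem \cite{Ford} on the equation
\begin{equation}\label{eq:main}
\phi(n)=\phi(n+k),
\end{equation}
in which $\phi$ denotes Euler's function and the shift $k\in\NN$ is
fixed. We keep the names of the two hypotheses used in \cite{Ford}.

\medskip
\noindent
\textbf{Hypothesis $\cS_k$.} Infinitely many $n\in\NN$ satisfy
\eqref{eq:main}.
\medskip

Sierpi\'nski \cite{Sierpinski} found one solution for each $k$, and
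Schinzel \cite{Schinzel} conjectured that $\cS_k$ always holds. For even
$k$, solutions can be built from pairs of primes.

\medskip
\noindent
\textbf{Hypothesis $\sP(a,b)$.} The numbers $an+1$ and $bn+1$ are
simultaneously prime for infinitely many $n\in\NN$.
\medskip

Schinzel deduced $\cS_k$ for all even $k$ from $\sP(1,2)$, and Graham,
Holt and Pomerance \cite{GHP} extended the construction to other pairs.
No individual case of $\sP(a,b)$ with $a\ne b$ has been proved. However,
the methods of Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY}, Zhang
\cite{Zhang}, Maynard \cite{Maynard} and Tao produce such a pair inside
any sufficiently large set. Ford used this to obtain the following
result. (For independent work of Kim and of Orr, see
\cite[Remark 3]{Ford}.)

\begin{thm}[{\cite[Theorem 1]{Ford}}]\label{thm:main}
Let $K=442720643463713815200$.
\begin{itemize}
\item[(a)] $\cS_k$ holds for every multiple $k$ of $K$.
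\item[(b)] There is an even $\ell\le 3570$ such that $\cS_k$ holds for
every multiple $k$ of $\ell$. In particular, $\cS_k$ holds for at least
$\lfloor x/3570\rfloor$ integers $k\le x$.
\end{itemize}
\end{thm}

The difficulty lies in the size of the set. Ford uses sets of $50$
integers. For these he needs the sieve of Polymath
\cite[Theorems 19, 20, 26]{Polymath}, adapted to general linear forms,
together with the numerical bound \cite[Theorem 27]{Polymath}. That bound
comes from a computer optimization over symmetric polynomials of degree
up to $27$ in $50$ variables. We prove the following from the beginning
instead.

\begin{lem}\label{lem:52}
Any set of $52$ positive integers has two elements $a<b$ for which
$\sP(a,b)$ holds.
\end{lem}

This statement is weaker than the one Ford uses; what is new is its
proof. The sieve gives an inequality between integrals over a simplex of
arbitrary size $r$. We do not evaluate these integrals for any value of
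$r$. We integrate the inequality over all $r>0$, whereupon the simplex
disappears and the variables separate. What remains is the inequality
\eqref{eq:onedim} for two functions of one variable, which we refute with
a sum of three exponentials. The averaging costs two extra elements, and
we pay for them by exhibiting sets of $52$ integers that give exactly
Ford's constants. These sets are also verified by hand.

The sieve itself is built from known ideas. The weights are those of
Maynard \cite{Maynard} and Tao, written directly in Selberg's diagonal
variables, and the use of two simplices of different sizes is the
$\varepsilon$-trick of \cite{Polymath}. We obtain the inequality by
expanding the square of the difference between a sum over primes and a
divisor sum, in the spirit of Goldston \cite{Goldston}. No smoothing or
Fourier analysis is then needed, and the complete argument fits in
Appendix A.

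The closest work on the variational problem is that of Lewulis
\cite{Lewulis} and Roeling \cite{Roeling}. Lewulis uses, as we do, a
product of one-variable functions times a function of
$t_1+t_2+\cdots$. Both authors evaluate their integrals by inverting a
Laplace or Fourier transform on a computer. Our average over $r$ amounts
to using such a transform at one real point and never inverting it. For
the forms $n+h_i$, Stadlmann \cite{Stadlmann} has lowered $50$ to $49$,
and further reductions are reported in \cite{Roeling}. These rely on
computer calculations and on estimates beyond the Bombieri--Vinogradov
theorem.

Besides the prime number theorem and Mertens' product estimate, we quote
only the Bombieri--Vinogradov theorem \cite[Chapter 28]{Davenport}: for
fixed $\theta<1/2$ and $N>0$,
\begin{equation}\label{eq:BV}
\sum_{q\le X^{\theta}}\ \max_{(c,q)=1}
\Bigl|\pi(X;q,c)-\frac{\pi(X)}{\phi(q)}\Bigr|
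\ll_{\theta,N}\frac{X}{(\log X)^N}.
\end{equation}

\section{Proofs}

For positive integers $a<b$ we write, following \cite{Ford},
\[
a'=\frac{a}{(a,b)},\qquad b'=\frac{b}{(a,b)},\qquad
\kappa(a,b)=(b'-a')\prod_{p\mid a'b'}p .
\]
One of $a'$, $b'$, $b'-a'$ is even, so $\kappa(a,b)$ is even. The next
lemma is the construction of \cite{GHP} in the form given in
\cite[Lemma 3]{Ford}. We include its proof.

\begin{lem}\label{lem:PS}
If $\sP(a,b)$ holds and $\kappa(a,b)\mid k$, then $\cS_k$ holds.
\end{lem}

\begin{proof}
Write $k=(b'-a')s$, so that every prime factor of $a'b'$ divides $s$.
Suppose that $an+1$ and $bn+1$ are primes exceeding $s$. Since $a'b=ab'$,
we have $b's(an+1)-a's(bn+1)=k$ and
\[
\phi\bigl(b's(an+1)\bigr)=b'\phi(s)\,an=a'\phi(s)\,bn
=\phi\bigl(a's(bn+1)\bigr). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:52} and \ref{lem:PS}, it is enough to find two sets of
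$52$ positive integers, with $\kappa(a,b)\mid K$ for all $a<b$ in the
first and $\kappa(a,b)\le 3570$ for all $a<b$ in the second.

\smallskip
(a) Note that $K=2^53^35^2\prod_{7\le p\le 47}p=\lcm(1,\dots,48)$. Put
\begin{align*}
\cC&=\{6,7,9\}\cup\{11,12,\dots,52\}\cup\{54,56,57,63\},\\
\cA&=\{2c:c\in\cC\}\cup\{57,63,69\}.
\end{align*}
Then $|\cA|=52$, and no element of $\cA$ has a prime factor above $47$.
As $b'-a'$ is coprime to $a'b'$, we need only show that $b'-a'$ divides
$K$ for $a<b$ in $\cA$.

If $a$ and $b$ are both odd, then $b-a\le 12$. If both are even, then
$b'-a'$ divides the difference of the corresponding elements of $\cC$.
This is at most $57$, so it divides $K$ unless it is $49$ or $53$. The
difference $53$ does not occur in $\cC$, and $49$ occurs only for
$\{7,56\}$ and $\{14,63\}$, where $b'-a'=7$. If $a$ and $b$ have opposite
parity, the only values of $b-a$ above $48$ are $51,55,57,63,69$, which
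divide $K$, and $49$. The last occurs only for $\{14,63\}$ and
$\{63,112\}$, where again $b'-a'=7$.

\smallskip
(b) Write $\langle c,d\rangle$ for the chain $\{c,2c,4c,\dots,d\}$, and
let $\cB$ be the union of
\begin{gather*}
\langle 90,5760\rangle,\ \langle 120,1920\rangle,\
\langle 144,1152\rangle,\ \langle 216,1728\rangle,\
\langle 270,8640\rangle,\\
\langle 400,800\rangle,\ \langle 450,7200\rangle,\
\langle 600,2400\rangle,\ \langle 648,1296\rangle,\\
\langle 675,10800\rangle,\ \langle 810,6480\rangle,\
\langle 1500,3000\rangle,\ \langle 2250,9000\rangle .
\end{gather*}
The chains have distinct odd parts, so
\[
|\cB|=7+5+4+4+6+2+5+3+2+5+4+2+3=52 .
\]
Every element of $\cB$ is a multiple of some $u$, and a divisor of some
$v$, in the following table of the values $v/(u,v)$.
\[
\begin{array}{r|rrrrrrr}
v\,\backslash\,u&90&120&144&216&400&675&1500\\ \hline
5760 & 64&48& 40& 80& 72&128& 96\\
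6480 & 72&54& 45& 30& 81& 48&108\\
7200 & 80&60& 50&100& 18& 32& 24\\
8640 & 96&72& 60& 40&108& 64&144\\
9000 &100&75&125&125& 45& 40&  6\\
10800&120&90& 75& 50& 27& 16& 36
\end{array}
\]
Given $a<b$ in $\cB$, choose $u\mid a$ and $v$ with $b\mid v$. Then $b'$
divides $v/(u,v)$, and so $b'\le 144$. Only the primes $2,3,5$ can divide
$a'b'$. If one of them does not, then $\kappa(a,b)\le 15\cdot143<3570$.
If all three do, we must show that $b'-a'\le119$. This is clear unless
$b'$ is $125$, $128$ or $144$. In the first two cases $a'$ is divisible
by $6$ and by $15$, respectively. In the third, $u=1500$ and $v=8640$,
which forces $25\mid a'$. Thus $b'-a'\le 119$ in each case.
\end{proof}

We turn to Lemma \ref{lem:52}. Vectors $\bt$ have nonnegative
coordinates, and $|\bt|$ is the sum of the coordinates. If $G$ is a
function of $m-1$ variables and $\bt$ has $m$ coordinates, $G_i(\bt)$
denotes the value of $G$ at $\bt$ with $t_i$ deleted. The following sieve
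inequality is proved in Appendix A.

\begin{lem}\label{lem:sieve}
Let $m\ge2$, and let $a_1,\dots,a_m$ be distinct positive integers such
that $\sP(a_i,a_j)$ fails whenever $i\ne j$. Let $0<\beta\le\alpha$, and
let $G:[0,\infty)^{m-1}\to\mathbb{R}$ be continuous on the simplex
$|\bt|\le\beta$ and zero outside it. Then
\begin{equation}\label{eq:sieve}
\int_{|\bt|\le\alpha}(G_1+\dots+G_m)^2\,d\bt\ \le\
2m(\alpha+\beta)\int G^2 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:52}]
Suppose the lemma is false, so that \eqref{eq:sieve} holds with $m=52$.
Put $\eta=1/3$ and, for $t,w\ge0$,
\[
g(t)=\e^{-1.2t}+5\e^{-8t}+11\e^{-50t},\qquad h(w)=(1+4w)\e^{-w}.
\]
Set $h(w)=0$ for $w<0$. For each $r>0$, apply \eqref{eq:sieve} with
\[
\beta=r,\qquad \alpha=r+\eta,\qquad
G(\bt)=h(r-|\bt|)\,g(t_1)\cdots g(t_{m-1}).
\]
On expanding the square, each of the $m$ diagonal terms equals
$\int(r+\eta-|\bt|)G^2$, and the $m(m-1)$ other terms are equal to one
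another by symmetry. Hence
\begin{equation}\label{eq:r}
(m-1)\int_{|\bt|\le r+\eta}G_1G_2\,d\bt\ \le\
\int\bigl(3r+\eta+|\bt|\bigr)G(\bt)^2\,d\bt .
\end{equation}

Now integrate \eqref{eq:r} over $r>0$. The integrands are nonnegative, so
we may integrate in $r$ first. Put
\[
I=\int_0^\infty g(t)^2\,dt,\qquad T=\int_0^\infty t\,g(t)^2\,dt,\qquad
C(u)=\int_0^\infty g(t)h(t-u)\,dt .
\]
On the right of \eqref{eq:r}, substitute $r=|\bt|+w$. The weight becomes
$4|\bt|+3w+\eta$, and the integral is
\[
4(m-1)I^{m-2}\,T\int_0^\infty h(w)^2\,dw
+I^{m-1}\int_0^\infty(3w+\eta)h(w)^2\,dw .
\]
On the left, the integrand vanishes for $r<0$, so $r$ may run over all
real numbers. Substitute $r=|\bt|-u$. The region becomes $u\le\eta$, and
\[
G_1G_2=g(t_1)h(t_1-u)\cdot g(t_2)h(t_2-u)\cdot g(t_3)^2\cdots g(t_m)^2 .
\]
So the left side integrates to
$(m-1)I^{m-2}\int_{-\infty}^{\eta}C(u)^2\,du$. Cancelling $I^{m-2}$, we
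arrive at
\begin{equation}\label{eq:onedim}
(m-1)\Bigl(\int_{-\infty}^{\eta}C^2-4T\int_0^\infty h^2\Bigr)
\ \le\ I\int_0^\infty(3w+\eta)h(w)^2\,dw .
\end{equation}

It remains to see that \eqref{eq:onedim} is false. We have
\[
\int_0^\infty h^2=\frac{13}{2},\qquad
\int_0^\infty(3w+\eta)h(w)^2\,dw=\frac{99}{4}+\frac{13}{6}<27 .
\]
For $u\ge 0$, direct integration gives
\[
C(u)=\tfrac{155}{121}\e^{-1.2u}+\tfrac{65}{81}\e^{-8u}
+\tfrac{605}{2601}\e^{-50u},\qquad
C(-u)=(P+Qu)\e^{-u},
\]
where $P=C(0)>2.316$ and
$Q=4\bigl(\frac5{11}+\frac59+\frac{11}{51}\bigr)>4.903$. Therefore
\[
\int_{-\infty}^0C^2=\frac{P^2}{2}+\frac{PQ}{2}+\frac{Q^2}{4}>14.369 .
\]
On $[0,\infty)$, both $g^2$ and $C^2$ are sums of six terms
$\gamma\e^{-\lambda t}$. A term of $g^2$ contributes $\gamma/\lambda$ to
$I$ and $\gamma/\lambda^2$ to $T$. A term of $C^2$ contributes
$\gamma(1-\e^{-\lambda/3})/\lambda$ to $\int_0^\eta C^2$. In the table
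below, the entries for $g^2$ are rounded up and those for $C^2$ are
rounded down.
\[
\begin{array}{l|cccccc|c}
\lambda&2.4&9.2&16&51.2&58&100&\text{sum}\\ \hline
\gamma\text{ in }g^2&1&10&25&22&110&121&\\
I&0.4167&1.0870&1.5625&0.4297&1.8966&1.2100&6.6025\\
T&0.1737&0.1182&0.0977&0.0084&0.0327&0.0121&0.4428\\ \hline
\gamma\text{ in }C^2&1.6409&2.0559&0.6439&0.5959&0.3733&0.0541&\\
\int_0^\eta C^2&0.3764&0.2130&0.0400&0.0116&0.0064&0.0005&0.6479
\end{array}
\]
The left side of \eqref{eq:onedim} thus exceeds
\[
51\,(14.369+0.6479-26\cdot0.4428)>51\cdot3.5=178.5,
\]
while the right side is less than $27\cdot6.6025<178.3$. This
contradiction proves the lemma.
\end{proof}

\textbf{Remark 1.}
Our $g$ and $h$ do not contradict \eqref{eq:onedim} when $m\le51$. This
is why the $50$-element sets of \cite{Ford} had to be replaced, and we do
not recover the statement for $50$ forms that is used there.

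\medskip

\textbf{Remark 2.}
The set $\cA$ is as large as possible. Suppose that $53\nmid\kappa(a,b)$
for all $a<b$ in some set. Then all its elements contain the same power
of $53$, and once this power is removed they lie in distinct nonzero
classes modulo $53$. So the set has at most $52$ elements.

\appendix

\section{Details of the sieve inequality}

We prove Lemma \ref{lem:sieve}. Let $F=G_1+\dots+G_m$ on
$|\bt|\le\alpha$, and $F=0$ elsewhere. It suffices to show that
\begin{equation}\label{eq:goal}
\int F^2\le m\int G^2\qquad\text{whenever }\alpha+\beta<\tfrac12 .
\end{equation}
Indeed, replacing $G(\bt),\alpha,\beta$ by
$G(\bt/\lambda),\lambda\alpha,\lambda\beta$ multiplies the two integrals
by $\lambda^m$ and $\lambda^{m-1}$, and \eqref{eq:sieve} follows on
letting $\lambda$ increase to $1/(2\alpha+2\beta)$.

Fix $y>\max a_i$, let $x$ be a large integer, and put
\[
W=\prod_{p\le y}p,\qquad L_i(n)=a_iWn+1,\qquad
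\Lambda=\frac{\phi(W)}{W}\log x .
\]
Modulo a prime $p>y$, each $L_i$ has exactly one root, and these $m$
roots are distinct because $a_jL_i-a_iL_j=a_j-a_i$. Let $\chi_i(n)$ be
$1$ if $L_i(n)$ is prime and $0$ otherwise, and let $\EE$ denote the
average over $x<n\le2x$. By hypothesis, $\chi_i\chi_j=0$ on this range
when $i\ne j$ and $x$ is large.

Let $\cD$ be the set of $\bd\in\NN^m$ for which $d_1\cdots d_m$ is
squarefree and coprime to $W$. Write
$\bt_\bd=(\log d_j/\log x)_{j\le m}$, and define
\begin{gather*}
\xi_{p,j}(n)=\frac1p-\mathbf{1}_{p\mid L_j(n)},\qquad
\xi_\bd=\prod_{j=1}^m\prod_{p\mid d_j}\xi_{p,j},\\
A=\sum_{\bd\in\cD}F(\bt_\bd)\,\xi_\bd,\qquad
B_i=\sum_{\bfe\in\cD,\ e_i=1}G_i(\bt_\bfe)\,\xi_\bfe .
\end{gather*}
Since the $\chi_i$ have disjoint supports,
\begin{equation}\label{eq:square}
0\le\Bigl(A-\Lambda\sum_i\chi_iB_i\Bigr)^2
=A^2-2\Lambda\sum_i\chi_iAB_i+\Lambda^2\sum_i\chi_iB_i^2 .
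\end{equation}
We shall show that, as $x\to\infty$,
\begin{align}
\EE\,A^2&=\Lambda^m\Bigl(\int F^2+O(1/y)+o(1)\Bigr),\label{eq:m1}\\
\Lambda\,\EE\,\chi_iAB_i&=\Lambda^m\Bigl(\int FG_i+O(1/y)+o(1)\Bigr),
\label{eq:m2}\\
\Lambda\,\EE\,\chi_iB_i^2&=\Lambda^{m-1}\Bigl(\int G^2+O(1/y)+o(1)\Bigr),
\label{eq:m3}
\end{align}
where the constants in $O(1/y)$ do not depend on $y$. Since
$\sum_i\int FG_i=\int F^2$, we then obtain \eqref{eq:goal} by averaging
\eqref{eq:square}, dividing by $\Lambda^m$, and letting first $x$ and
then $y$ tend to infinity.

We treat the three estimates together. Each left side is a sum over pairs
$\bd,\bfe$, with bounded coefficients, of $\EE\,\xi_\bd\xi_\bfe$ or of
$\Lambda\,\EE\,\chi_i\xi_\bd\xi_\bfe$. Let $q$ be the least common
multiple of all entries of $\bd$ and $\bfe$. It is squarefree and coprime
to $W$. We have $q\le x^{2\alpha}$ in \eqref{eq:m1}, and
$q\le x^{\alpha+\beta}$ in \eqref{eq:m2} and \eqref{eq:m3}.

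\medskip
\emph{Step 1: passing to a full period.}
The function $\xi_\bd\xi_\bfe$ has period $q$. In \eqref{eq:m1}, let
$M(\bd,\bfe)$ be its mean over all classes modulo $q$. In \eqref{eq:m2}
and \eqref{eq:m3}, let $M(\bd,\bfe)$ be its mean over the $\phi(q)$
classes $c$ with $(L_i(c),q)=1$.

We have $|\xi_{p,j}|\le1$ and $\sum_{c\bmod p}|\xi_{p,j}(c)|\le2$, so the
Chinese remainder theorem gives
$\sum_{c\bmod q}|\xi_\bd(c)\xi_\bfe(c)|\le2^{\omega(q)}$, where
$\omega(q)$ counts the prime factors of $q$. A given $q$ arises from at
most $(m+1)^{2\omega(q)}$ pairs. Put $z=2(m+1)^2$.

Each class modulo $q$ has frequency $1/q+O(1/x)$ in $(x,2x]$. Replacing
$\EE\,\xi_\bd\xi_\bfe$ by $M(\bd,\bfe)$ in \eqref{eq:m1} therefore costs
$\ll x^{-1}\sum_{q\le x^{2\alpha}}z^{\omega(q)}=o(1)$, as $2\alpha<1$.

In the other two cases, $x\,\EE\,\chi_i\mathbf{1}_{n\equiv c\ (q)}$
counts the primes in $(L_i(x),L_i(2x)]$ that are congruent to $L_i(c)$
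modulo $a_iWq$. There are none if $(L_i(c),q)>1$. Let $\Delta(q)$ be the
maximum, over the remaining $c$, of
\[
\Bigl|\EE\,\chi_i\mathbf{1}_{n\equiv c\ (q)}-\frac{\delta}{\phi(q)}\Bigr|,
\qquad\text{where}\quad
\delta=\frac{\pi(L_i(2x))-\pi(L_i(x))}{x\,\phi(a_iW)} .
\]
Since $\phi(a_iW)=a_i\phi(W)$, the prime number theorem gives
$\Lambda\delta\to1$. Trivially $\Delta(q)\ll1/\phi(q)$. As
$\alpha+\beta<1/2$, \eqref{eq:BV} shows that
$\sum_q\Delta(q)\ll_{N,y}(\log x)^{-N}$ for every $N$. By Cauchy's
inequality,
\[
\Lambda\sum_qz^{\omega(q)}\Delta(q)\ll
\Lambda\Bigl(\sum_q\frac{z^{2\omega(q)}}{\phi(q)}\Bigr)^{1/2}
\Bigl(\sum_q\Delta(q)\Bigr)^{1/2}=o(1),
\]
because the first sum on the right is $\ll(\log x)^{z^2}$. So we may
replace $\Lambda\,\EE\,\chi_i\xi_\bd\xi_\bfe$ by
$\Lambda\delta\,M(\bd,\bfe)$, and the common factor
$\Lambda\delta=1+o(1)$ does not affect the claimed estimates.

\medskip
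\emph{Step 2: reduction to the diagonal.}
By the Chinese remainder theorem, $M(\bd,\bfe)$ is a product over
$p\mid q$ of local means, each of a single $\xi_{p,j}$ or of a product
$\xi_{p,j}\xi_{p,l}$. The events $p\mid L_j$ are disjoint. Each has
probability $1/p$ in \eqref{eq:m1}. In the other two cases each has
probability $1/(p-1)$, except that $p\mid L_i$ never occurs.
Consequently the local mean is $1/p+O(1/p^2)$ if
\begin{itemize}
\item[(i)] $p$ divides both $d_j$ and $e_j$ for some $j$, or
\item[(ii)] we are in \eqref{eq:m2}, and $p$ divides $d_i$ but no entry
of $\bfe$.
\end{itemize}
For every other placement of $p$ in $\bd$ and $\bfe$ it is $O(1/p^2)$.
The number $\nu$ of placements of type (i) or (ii) is $m$, $m$ and $m-1$
in \eqref{eq:m1}, \eqref{eq:m2} and \eqref{eq:m3}, respectively.

Let $M_0(\bd,\bfe)=1/q$ if every $p\mid q$ is of type (i) or (ii), and
$M_0(\bd,\bfe)=0$ otherwise. Multiplying out the local means and summing
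over all placements of the primes in $(y,x]$, we find that
\[
\sum_{\bd,\bfe}|M-M_0|\le
\prod_{y<p\le x}\Bigl(1+\frac{\nu}{p}+\frac{O_m(1)}{p^2}\Bigr)
-\prod_{y<p\le x}\Bigl(1+\frac{\nu}{p}\Bigr)
\ll_m\frac{\Lambda^{\nu}}{y}.
\]
Here we used Mertens' estimate in the form
$\prod_{y<p\le x}(1-1/p)^{-1}\ll\Lambda$. Hence $M$ may be replaced by
$M_0$.

\medskip
\emph{Step 3: the main terms.}
In \eqref{eq:m1} and \eqref{eq:m3}, $M_0\ne0$ exactly when $\bfe=\bd$. In
\eqref{eq:m2}, $M_0\neq0$ exactly when $\bfe$ is $\bd$ with $d_i$
replaced by $1$. In each case we are left with a sum
\[
\sum_{d_1,\dots,d_\nu}\frac{1}{d_1\cdots d_\nu}\,
\Phi\Bigl(\frac{\log d_1}{\log x},\dots,\frac{\log d_\nu}{\log x}\Bigr),
\qquad \Phi=F^2,\ FG_i\ \text{or}\ G^2,
\]
over tuples whose product is squarefree and coprime to $W$. The function
$\Phi$ is Riemann integrable and supported in $[0,1]^\nu$. For fixed
$u\ge0$,
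\begin{equation}\label{eq:harmonic}
\sum_{d\le x^u,\ (d,W)=1}\frac1d=(u+o(1))\Lambda .
\end{equation}
Dropping the squarefree condition therefore changes the sum by
$\ll\Lambda^\nu\sum_{p>y}p^{-2}\ll\Lambda^\nu/y$. Without that condition
the sum is $\Lambda^\nu(\int\Phi+o(1))$. This follows from
\eqref{eq:harmonic} when $\Phi$ is the indicator function of a box, and
in general by approximating $\Phi$ from above and below by step
functions. This proves \eqref{eq:m1}--\eqref{eq:m3}, and with them Lemma
\ref{lem:sieve}. \qed

\end{document}
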